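\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\Ha{\mathcal H^{N-1}}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\I{\mathcal I}
\def\J{\mathcal J}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Ex{\mathbb E}
\def\cc{\mathfrak c}
\def\proofof#1{\begin{proof}[Proof of #1]}
\def\case#1#2{\par\smallskip\noindent{\underline{\it Case~#1.}}\emph{ #2}\\}
\def\step#1#2{\par\smallskip\noindent{\underline{\it Step~#1.}}\emph{ #2}\\}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}

\begin{document}

\title[Small minimal clusters with many components]{Small minimal clusters with few chambers and many components in compact Finsler manifolds}
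\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carazzato and Pratelli have shown that small minimal clusters in a compact Finsler manifold can be disconnected if they have very many chambers. We prove that three chambers suffice in high dimension, and more generally that $k$ chambers can form $\lceil k/2\rceil$ components. This number cannot be exceeded unless some chamber is divided between different components. In every dimension $N\geq 2$, we show that the number of components can be arbitrarily large, and that disconnectedness occurs arbitrarily close to any Riemannian metric.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the number of connected components of a minimal cluster of small volume in a compact Finsler manifold $M$. In $\R^N$ the chambers of a minimal cluster stay together, because they save perimeter by sharing walls. In a Finsler manifold this competes with a second effect: the geometry varies from point to point, and different groups of chambers may prefer different points. The general results available are due to Nardulli and Pratelli and, for fixed-norm manifolds, to Felicetti, Ponciano and Pratelli. The definitions are recalled in Subsections~\ref{secFinsler} and~\ref{secCluster}.

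\begin{theorem}[\cite{NP,FPP}]\label{thmknown}
Let $M$ be a compact $N$-dimensional Finsler manifold and let $k\in\N$. There are $\bar\eps,\,C>0$ such that every minimal $k$-cluster of total volume $\eps<\bar\eps$ has at most $k$ connected components, each of diameter at most $C\eps^{1/N}$. If $M$ is Riemannian, or more generally of fixed-norm type, then there is only one component.
\end{theorem}

Carazzato and Pratelli~\cite{CP} have recently proved that the last conclusion fails in general. For each $N\geq 2$ they construct a reversible Finsler structure on the $N$-sphere, and a vanishing sequence of volumes, for which the minimal clusters are disconnected. Their example needs more than $2^{N(N+1)}$ chambers, it guarantees two components, and it is far from Riemannian, since one of its Wulff shapes is almost a cube. We improve their result in each of these three respects.

To state the results, let $\cc(M,k)$ be the largest integer $m$ with the following property: there are a non-empty open set $\Omega\subseteq(0,\infty)^k$ and $\bar\eps>0$ such that every minimal $k$-cluster in $M$ of volume $\eps w$, with $w\in\Omega$ and $0<\eps<\bar\eps$, has at least $m$ connected components. Theorem~\ref{thmknown} gives $\cc(M,k)\leq k$. Our first result shows that this bound has the right order of growth.

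\begin{mainthm}[Few chambers]\label{mainA}
For every $k\geq 3$ there is $N_0(k)$ such that every compact manifold $M$ of dimension $N\geq N_0(k)$, with any smooth positive measure, has a smooth reversible Finsler structure for which
\[
\cc(M,k)\geq \lceil k/2\rceil\,.
\]
In particular, small minimal triple bubbles can be disconnected.
\end{mainthm}

The other two results hold in all dimensions.

\begin{mainthm}[Many components]\label{mainB}
For every $N\geq 2$ and $m\geq 2$ there is $k_0(N,m)$ such that every compact $N$-dimensional manifold $M$, with any smooth positive measure, has a smooth reversible Finsler structure for which $\cc(M,k)\geq m$ for all $k\geq k_0(N,m)$.
\end{mainthm}

\begin{mainthm}[Instability of the Riemannian case]\label{mainC}
Let $M$ be a compact Riemannian manifold of dimension $N\geq2$, with its volume measure. Every ${\rm C}^\infty$ neighbourhood of the Riemannian structure contains a smooth reversible Finsler structure for which $\cc(M,k)\geq 2$ for all sufficiently large $k$.
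\end{mainthm}

For fixed $k$, connectedness survives small perturbations of a Riemannian structure, see~\cite{NP}. So in Theorem~\ref{mainC} the number of chambers must diverge as the neighbourhood shrinks. As for Theorem~\ref{mainA}, Proposition~\ref{upper} shows that there are never more than $\lceil k/2\rceil$ components as long as each chamber lies in a single component. We are not able to remove this assumption. We expect that $\cc(M,k)\leq\lceil k/2\rceil$ always holds, but this remains open even for $k=2$.

Let us describe the examples. Following the ``double-universe'' of~\cite{CP}, we work in a disjoint union of copies of $\R^N$ with different norms, and we look for volumes which force minimal clusters to use every copy. For Theorem~\ref{mainA} the Wulff shapes are cylinders with conical tips. In high dimension, the length of the cylinder determines how much two chambers save by touching. We give a slightly larger isoperimetric constant to the norms with larger savings, in such a way that each pair of chambers selects its own norm according to the ratio of its two volumes. For Theorem~\ref{mainB} the Wulff shapes are hexagonal prisms. They all tile the space, but a large block of tiles has a rough outer boundary, and the cost of this roughness tells the norms apart. Theorem~\ref{mainC} rests on the fact that tiny Euclidean bubbles lying along a wall cannot be cheaper than the most efficient foam.

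The paper is organized as follows. Subsections~\ref{secFinsler} and~\ref{secCluster} contain the notation and some standard facts. In Section~\ref{secest} we prove the estimates for clusters in $\R^N$ which are the core of the work. In Section~\ref{secproof} we deduce the three theorems.

\subsection{Finsler manifolds and infinitesimal norms\label{secFinsler}}

Manifolds are smooth, connected and without boundary, and norms are even. A norm $h$ is \emph{regular} if it is smooth away from the origin and $D^2h(\nu)$ is positive definite on $\nu^\perp$ for each $\nu\neq0$. Regular norms form a convex cone, which is dense among all norms and closed under duality.

A \emph{smooth reversible Finsler manifold} is a manifold $M$ with a smooth positive measure $\mu$ and a function $F:TM\to[0,\infty)$, smooth away from the zero section, which is a regular norm on each tangent space. The ${\rm C}^\infty$ topology on Finsler structures is that of their restrictions to a fixed sphere bundle. Volume is measured by $\mu$. In a chart in which $\mu$ is the Lebesgue measure, the perimeter of a set $E$ is
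\[
P_M(E)=\int_{\partial^*E}F^*(x,\nu_E(x))\,d\Ha(x)\,,
\]
where $F^*$ is the dual norm, see~\cite{NP,CP}. The norm $h_p=F^*(p,\cdot)$, read in such a chart, is the \emph{infinitesimal norm} at $p$. It is defined up to linear maps of determinant $\pm1$, and $M$ is of \emph{fixed-norm type} if it does not depend on $p$.

\subsection{The isoperimetric problem for clusters\label{secCluster}}

We write $\alpha=(N-1)/N$, and $|v|=\sum_a|v_a|$ for vectors of volumes. If $T\subseteq\R^N$ is a convex body with support function $h_T$, Wulff's inequality states that
\begin{equation}\label{wulff}
\int_{\partial^*E}h_T(\nu_E)\,d\Ha\geq N|T|^{1/N}|E|^\alpha
\end{equation}
for every set $E$ of finite volume and perimeter. The body $T$ need not contain the origin, since translating it changes neither side. For a norm $h$ we call $P_h$ the corresponding perimeter and $K_h$ the Wulff shape, that is, the body with support function $h$, and we set $W(h)=N|K_h|^{1/N}$. Sets of unit volume whose perimeters tend to $W(h)$ converge in $L^1$, up to translations, to a dilate of $K_h$, see~\cite{FMP}.

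A \emph{$k$-cluster} is a family $\E=(E_1,\dots,E_k)$ of disjoint sets, its \emph{chambers}. Its volume is $|\E|=(|E_1|,\dots,|E_k|)$, its connected components are those of $E_0=\bigcup_{a\geq1}E_a$, and its perimeter is
\[
P_h(\E)=\frac12\sum_{a=0}^kP_h(E_a)\,,
\]
so that each interface is counted once. The same definitions apply in $M$, and a cluster is \emph{minimal} if it has least perimeter for its volume. We refer to~\cite{Maggi} for the general theory. For $v\in[0,\infty)^k$ we set $\J_h(v)=\inf\{P_h(\E):|\E|=v\}$. By~\eqref{wulff},
\begin{equation}\label{half}
\frac{W(h)}2\Big(\sum_av_a^\alpha+|v|^\alpha\Big)\leq\J_h(v)\leq W(h)\sum_av_a^\alpha\,.
\end{equation}
We will freely use that $\J_h$ is $\alpha$-homogeneous, subadditive and continuous on $[0,\infty)^k$, that bounded clusters suffice in its definition, and that erasing chambers does not increase the perimeter.

We also need concentration compactness, see~\cite{NPST}. Let $\E^n$ be $k$-clusters with bounded perimeters and $|\E^n|\to y$. Along a subsequence there are at most countably many sequences of points $(x^l_n)_n$, whose mutual distances diverge, such that $\E^n-x_n^l\to\F^l$ in $L^1_{\rm loc}$ and $\sum_l|\F^l|=y$. In particular,
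\begin{equation}\label{conc}
\sum_lP_h(\F^l)\geq\J_h(y)\,.
\end{equation}

\section{Estimates for the perimeter of clusters in $\R^N$\label{secest}}

We state four estimates, and then prove them in separate subsections. The first concerns the cylinders with tips. For $0\leq g\leq1/2$, let $h^{\rm cyl}_g$ be the norm whose Wulff shape is the convex hull of $[-1-g,1+g]\times B$ and of the points $\pm2{\rm e}_1$, where $B$ is the closed ball of radius $1$ in $\R^{N-1}$.

\begin{prop}\label{propcyl}
Let $h=h_g^{\rm cyl}$. If $y_1\geq y_2\geq0$, then
\begin{equation}\label{cylup}
\J_h(y_1,y_2)\leq W(h)\Big(y_1^\alpha+y_2^\alpha-\frac g{2N}\,y_2^\alpha\Big)\,.
\end{equation}
Moreover, for each $k$ there is a sequence $\eps_N\to0$ such that, for every $y\in[0,\infty)^k$ and every index $a$,
\begin{equation}\label{cyllow}
\J_h(y)\geq W(h)\bigg(\Big(1-\frac{\eps_N}N\Big)\sum_by_b^\alpha-\frac{3g}N\sum_{b\neq a}y_b^\alpha\bigg)\,.
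\end{equation}
\end{prop}

In the other three estimates $N\geq2$ is fixed. We write $(y,z)$ for the concatenation of two vectors. For $0<t\leq1$ we define
\[
h^{\rm hex}_t(\nu)=|\nu_1|+\dots+|\nu_N|+t|\nu_1+\nu_2|\,.
\]

\begin{prop}\label{prophex}
Let $h=h_t^{\rm hex}$ and $r>0$. If $z$ has $q^N$ entries, with $q\in\N$, all equal to $r^N$, then
\begin{equation}\label{hexup}
\J_h(z)\leq\frac{W(h)}2\Big(\frac{|z|}r+(1+t)|z|^\alpha\Big)\,.
\end{equation}
Moreover, there are $c(t),\,C(t)>0$, depending only on $t$ and $N$, such that for all vectors $y,\,z$ of any length, with all entries of $z$ at most $r^N$,
\begin{equation}\label{hexlow}
\J_h(y,z)\geq\frac{W(h)}2\Big(\frac{|z|}r+(1+c(t))|z|^\alpha+\frac{|y|^\alpha}2-C(t)r^{N-1}\Big)\,.
\end{equation}
\end{prop}

The last two estimates bound from below the cost of adding to a cluster many chambers of small total volume.

\begin{lemma}\label{lemmasmall}
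Given a norm $h$, $k\in\N$ and $R>0$, there is a non-decreasing function $\omega$, with $\omega(s)\to0$ as $s\to0$, such that for all $y\in[0,R]^k$ and all $z$ of any length
\[
\J_h(y,z)\geq\J_h(y)+\frac{W(h)}2\sum_bz_b^\alpha-\omega(|z|)\,.
\]
\end{lemma}

For the Euclidean norm, $W(h)/2$ can be replaced by the best possible constant, namely
\[
\rho(h)=\inf\bigg\{\frac{\J_h(z)}{\sum_bz_b^\alpha}:\ z\neq0\ \text{of any length}\bigg\}\geq\frac{W(h)}2\,.
\]

\begin{prop}\label{propeucl}
Let $h$ be the Euclidean norm, $y\in[0,\infty)^k$ and $\Lambda>0$. If $z^n$ are vectors of any length with $|z^n|\to0$ and $\sum_b(z^n_b)^\alpha=\Lambda$, then
\[
\liminf_{n\to\infty}\J_h(y,z^n)\geq\J_h(y)+\rho(h)\Lambda\,.
\]
\end{prop}

\subsection{A partition into thin cones}

The next lemma uses the method of repeated bisection of Gromov and Milman~\cite{GM}, in the form with several constraints used in~\cite{Gromov}.

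\begin{lemma}\label{cones}
Let $d\geq k+2$, let $\mu_1,\dots,\mu_k$ be finite absolutely continuous measures on $\R^d$, and let $B\subseteq\R^d$ be the unit ball. For some $q$ there is a partition of $\R^d$, up to a null set, into $2^q$ open convex cones $\Sigma$ such that $\mu_a(\Sigma)=2^{-q}\mu_a(\R^d)$ for all $a$. Moreover, for all but a fraction $d^{-2}$ of the cones there is a ball $B_\Sigma$ of radius $d^{-1/4}$ with
\[
|\Sigma\cap B\cap B_\Sigma|\geq\big(1-C_kd^{-1/2}\big)\,2^{-q}|B|\,,
\]
where $C_k$ depends only on $k$.
\end{lemma}
\begin{proof}
Given an open convex cone $\Sigma$, let $X$ be a standard Gaussian vector conditioned to lie in $\Sigma$, and let $\lambda_1\geq\dots\geq\lambda_d$ be the eigenvalues of its covariance matrix. The Brascamp--Lieb inequality~\cite{BL} gives $\lambda_1\leq1$. By the Borsuk--Ulam theorem, the span of the first $k+2$ eigenvectors contains a unit vector $\theta$ such that $\theta^\perp$ bisects $\Sigma$ with respect to each $\mu_a$ and to the Gaussian measure.

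The Gaussian barycenters of the two halves differ by $2\Ex|X\cdot\theta|$ in the direction $\theta$. Hence the average of the traces of the covariances of the two halves is at most $\sum_i\lambda_i-(\Ex|X\cdot\theta|)^2$. Since $X\cdot\theta$ is log-concave, Borell's lemma~\cite{Borell} gives
\[
(\Ex|X\cdot\theta|)^2\geq c\,\Ex(X\cdot\theta)^2\geq c\lambda_{k+2}
\]
with an absolute constant $c>0$.

Start from $\R^d$ and bisect all the cones repeatedly in this way. The average trace remains positive, so at some generation $q$ the average of $\lambda_{k+2}$ is at most $d^{-3}$. Then all but a fraction $d^{-2}$ of the cones have $\lambda_{k+2}\leq1/d$, and therefore $\Ex|X-\Ex X|^2\leq k+2$.

Fix one of these cones. The variable $|X|$ is independent of $X/|X|$ and has the same law as without conditioning. If $S$ is independent of $X$ and has density $d\,s^{d-1}$ on $[0,1]$, then $Y=SX/|X|$ is uniformly distributed in $\Sigma\cap B$, which has volume $2^{-q}|B|$. Since $\Ex(1-S)^2\leq1/d$ and $\Ex(1-|X|/\sqrt d)^2\leq2/d$, we get $\Ex|Y-\Ex X/\sqrt d|^2\leq C_k/d$. Chebyshev's inequality gives the claim, with $B_\Sigma$ centered at $\Ex X/\sqrt d$.
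\end{proof}

\subsection{The proof of Proposition~\ref{propcyl}}

The lower bound combines Lemma~\ref{cones} with a version of the paired calibrations of Lawlor and Morgan~\cite{LM}, in which each chamber is assigned a convex body instead of a vector. As in the isoperimetric inequality for convex cones~\cite{LP}, the walls of the cones cost nothing.

\proofof{Proposition~\ref{propcyl}}
Set $d=N-1$, $\ell=1+g$ and $W=W(h)$. The Wulff shape is
\[
K=\Big\{(s,x)\in\R\times\R^d:\ |x|\leq\min\Big\{1,\frac{2-|s|}{2-\ell}\Big\}\Big\}\,,\qquad|K|=2|B|\Big(\ell+\frac{2-\ell}N\Big)\leq4|B|\,.
\]

\step{I}{The upper bound.}
We can assume $y_2>0$. Let $E_2=r_2K\cap\{s\geq-\ell r_2\}$, with $r_2$ chosen so that $|E_2|=y_2$. For $r_1\geq r_2$ let $E_1=r_1K\cap\{s\leq\sigma\}$, where $\sigma\geq\ell r_1$ is the height at which the section of $r_1K$ has radius $r_2$. By continuity we can choose $r_1$ so that $|E_1|=y_1$. We glue the two sets along their flat faces, which have area $A=|B|r_2^d$. The interface costs $h({\rm e}_1)A=2A$.

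On $\partial(r_aK)$ the position vector has normal component $r_ah(\nu)$. So, by the divergence theorem, the rest of $\partial E_a$ costs at most $Ny_a/r_a-\ell A$. Since $y_a\leq r_a^N|K|$, this is at most $Wy_a^\alpha-\ell A$. The cluster has then perimeter at most $W(y_1^\alpha+y_2^\alpha)-2gA$. As $Wy_2^\alpha\leq N|K|r_2^d\leq4NA$, we obtain~\eqref{cylup}.

\step{II}{The lower bound.}
We can assume that $N$ is large. Let $|\E|=y$, and apply Lemma~\ref{cones} to the measures $\mu_b(D)=|E_b\cap(\R\times D)|$. Let $\Sigma$ be a cone for which $B_\Sigma$ exists. We set $U=\R\times\Sigma$, $\eta=d^{-1/4}$, and
\[
T_b=[-\tau_b,\tau_b]\times\overline{\Sigma\cap B\cap B_\Sigma}\,,\qquad\tau_a=\ell\,,\qquad\tau_b=2-\ell-2\eta\quad\text{for }b\neq a\,.
\]
These convex bodies have three properties. First, $T_b\subseteq K$, so $h_{T_b}\leq h$. Second, for $b\neq b'$ each point $(s,x)\in T_b-T_{b'}$ has $|s|\leq2-2\eta$ and $|x|\leq2\eta$, so it belongs to $K$. Thus $h_{T_b}(\nu)+h_{T_{b'}}(-\nu)\leq h(\nu)$. Third, $T_b$ lies in the convex cone $\overline U$, so $h_{T_b}(\nu_U)\leq0$ on $\partial^*U$.

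We use the first property on the outer boundary of $\E$, the second on the interfaces between chambers, and the third on $\partial U$. With~\eqref{wulff}, this gives
\[
P_h(\E;U)\geq\sum_b\int_{\partial^*(E_b\cap U)}h_{T_b}(\nu_{E_b\cap U})\,d\Ha\geq\sum_bN|T_b|^{1/N}\big(2^{-q}y_b\big)^\alpha\,.
\]
Now $|T_b|\geq(1-o(1))\,2^{-q}|K|\,\tau_b/\ell$ as $N\to\infty$, with an error depending only on $k$ and $N$. Adding over the cones, we find
\[
P_h(\E)\geq(1-d^{-2})\big(1-o(1)\big)^{1/N}\,W\sum_b\Big(\frac{\tau_b}\ell\Big)^{1/N}y_b^\alpha\,.
\]
This implies~\eqref{cyllow}, because $u^{1/N}\geq1+(\log u)/N$ and $\log\frac{1+g}{1-g}\leq3g$.
\end{proof}

\subsection{The proof of Proposition~\ref{prophex}}

The Wulff shape of $h^{\rm hex}_t$ is the product of $[-1,1]^{N-2}$ and of the hexagon with vertices $\pm(1+t,1+t)$, $\pm(-1+t,1+t)$, $\pm(-1-t,1-t)$. This hexagon has angles $\pi/2$ and $3\pi/4$, and each horizontal side has one angle of each kind. Its translates tile the plane, but not a half-plane.

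\proofof{Proposition~\ref{prophex}}
By scaling we assume $r=1$. We write $P=P_h$ and $W=W(h)$.

The translates of $K_h$ by the lattice generated by $(2+2t){\rm e}_1+2t{\rm e}_2$, $2t{\rm e}_1+(2+2t){\rm e}_2$ and $2{\rm e}_3,\dots,2{\rm e}_N$ tile $\R^N$. In a block of $q\times\dots\times q$ tiles, each of the $2N$ facets orthogonal to an axis is exposed $q^{N-1}$ times. Each of the two oblique facets is exposed at most $2q^{N-1}$ times, and together they carry a fraction $2t/(N(1+2t))\leq t$ of $P(K_h)$. So the union of the tiles has perimeter at most $(1+t)q^{N-1}P(K_h)$. After rescaling, this gives~\eqref{hexup}.

Given a cluster $\E$ whose chambers have volume at most $1$, we set $U=E_0$ and
\[
d_a=P(E_a)-W|E_a|\geq0\,,\qquad D(\E)=\sum_{a\geq1}d_a+\big(P(U)-W|U|^\alpha\big)\,.
\]
We claim that there are $c,\,C>0$ such that for all these clusters
\begin{equation}\label{claimhex}
D(\E)\geq c|U|^\alpha-C\,.
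\end{equation}
Erasing the chambers which correspond to $y$, this gives $2\J_h(y,z)\geq W|z|+(W+c)|z|^\alpha-C$. On the other hand, \eqref{half} gives $2\J_h(y,z)\geq W(|z|+|y|^\alpha+|z|^\alpha)$. The average of these two inequalities is~\eqref{hexlow}.

If~\eqref{claimhex} fails, there is a sequence of clusters with $R=|U|^{1/N}\to\infty$ and $D(\E)=o(R^{N-1})$. We show that this is impossible. Let $K$ be the dilate of $K_h$ with unit volume, $r_0$ its diameter, and $L=10r_0$. All cubes have sides parallel to the axes.

\step{I}{The boundary of $U$ is almost flat in many cubes of side $L$.}
Since $P(U/R)\to W$, up to translations $U/R\to K$ in $L^1$. Let $Q_0$ be a small closed cube centered in the interior of the facet of $K$ with normal $-{\rm e}_2$, and meeting no other facet. The functional $P(E)-\sum_{i\neq2}|D_i\chi_E|(Q_0)$ is a sum of directional variations on open sets, so it is lower semicontinuous. Its value at $K$ is $W$. Therefore
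\begin{equation}\label{flat}
\sum_{i\neq2}|D_i\chi_U|(RQ_0)=o(R^{N-1})\,.
\end{equation}
Inside $RQ_0$, the set $U$ differs from the upper half of the cube by a volume $o(R^N)$. Divide $RQ_0$ into columns of side $L$ parallel to ${\rm e}_2$. All but $o(R^{N-1})$ of them contain a cube of side $L$ where $U$ has density less than $1/2$ and one where it has density more than $1/2$. Sliding a cube along each such column, we obtain at least $c_0R^{N-1}$ disjoint open cubes $Q\subseteq RQ_0$ of side $L$ with $|U\cap Q|=|Q|/2$, for some fixed $c_0>0$.

\step{II}{In one of these cubes, $U$ is almost a union of translates of $K$.}
Fix a small $\eps>0$, and call a non-empty chamber \emph{good} if $d_a\leq\eps|E_a|$. The other chambers have total volume at most $D(\E)/\eps$. By~\eqref{wulff} a good chamber has volume at least $(1+\eps/W)^{-N}$. Hence there is a point $x_a$ with $|E_a\Delta(K+x_a)|\leq\beta(\eps)$, where $\beta(\eps)\to0$ as $\eps\to0$.

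Set $u(s)=|E_a\setminus B(x_a,s)|$, so that $u(r_0)\leq\beta(\eps)$. Applying~\eqref{wulff} to the parts of $E_a$ inside and outside $B(x_a,s)$, we get for a.e. $s\geq r_0$
\[
\frac W2\,u^\alpha\leq W(u^\alpha-u)\leq d_a+C|u'|\,.
\]
If we had $Wu^\alpha>4d_a$ on all of $[r_0,r_0+1]$, then $u^{1/N}$ would decrease there at a rate independent of $\eps$, which is impossible for small $\eps$. Thus $u(r_0+1)\leq u(r_0+1)^\alpha\leq4d_a/W$.

Let $Y$ be the union of the chambers which are not good and of the sets $E_a\setminus B(x_a,r_0+1)$ for the good ones. We have shown that $|Y|=o(R^{N-1})$. By~\eqref{flat}, far enough along the sequence one of the cubes $Q$ of Step~I satisfies
\[
|Y\cap Q|+\sum_{i\neq2}|D_i\chi_U|(Q)\leq\eps\,.
\]
By comparing volumes, the number of good chambers for which $B(x_a,r_0+1)$ meets $Q$ is at most a constant $C_1$ independent of $\eps$. Summing over these chambers only,
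\[
\int_Q\Big|\chi_U-\sum_a\chi_{K+x_a}\Big|\leq\eps+C_1\beta(\eps)\,.
\]

\step{III}{Conclusion.}
We move $Q$ to a fixed position and let $\eps\to0$ along a subsequence for which the points $x_a$ converge. In the limit, the sum $\sum_a\chi_{K+x_a}$ takes only the values $0$ and $1$ a.e. in $Q$, depends only on the second coordinate, and has average $1/2$. Slice with a generic plane parallel to ${\rm e}_1$ and ${\rm e}_2$. We find finitely many translates of the hexagon which, inside a square of side $L$, do not overlap and fill exactly a union of horizontal strips with half of the area.

One of the lines bounding these strips has distance at least $L/5=2r_0$ from the top and the bottom of the square. Near its midpoint, some hexagon has a horizontal side on this line. At one end of that side it leaves an angle $\pi/4$, which must be filled by other hexagons. This is impossible, since all their angles are at least $\pi/2$.
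\end{proof}

\subsection{The proof of Lemma~\ref{lemmasmall} and of Proposition~\ref{propeucl}}

\proofof{Lemma~\ref{lemmasmall}}
If $|\E|=(y,z)$, then by~\eqref{wulff}
\[
P_h(\E)-\frac{W(h)}2\sum_bz_b^\alpha\geq\frac12\sum_{a=0}^kP_h(E_a)\,,
\]
where $E_0$ is the union of all the chambers. So, if the lemma were false, there would be $\delta>0$ and clusters $\E^n$ of volume $(y^n,z^n)$, with $y^n\to y$ and $|z^n|\to0$, for which the right-hand side is at most $\J_h(y)-\delta$. Apply concentration compactness to $(E^n_1,\dots,E^n_k)$. Since $|z^n|\to0$, the sets $E_0^n-x_n^l$ converge locally to the union of the chambers of $\F^l$. Lower semicontinuity in disjoint large balls gives $\sum_lP_h(\F^l)\leq\J_h(y)-\delta$, against~\eqref{conc}.
\end{proof}

The next proof uses the blow-up method of Fonseca and M\"uller~\cite{FM}. It also uses the theorem of Braides, Conti and Garroni~\cite{BCG} that a finite partition of finite perimeter can be approximated, in measure and in perimeter, by polyhedral ones.

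\proofof{Proposition~\ref{propeucl}}
We write $P=P_h$ and $\rho=\rho(h)$. Let $\E^n$ have volume $(y,z^n)$ and perimeter at most $\J_h(y,z^n)+1/n$, which is bounded by~\eqref{half}. Call $Z_b^n$ the chambers which correspond to $z^n$, and $Z^n$ their union. Let $\sigma_n$ be the restriction of $\Ha$ to the interfaces of $\E^n$, and let $\tau_n$ be the measure with density $\rho\sum_b|Z_b^n|^{\alpha-1}\chi_{Z_b^n}$. Then $(\sigma_n-\tau_n)(\R^N)=P(\E^n)-\rho\Lambda$, and for every open set $A$
\begin{equation}\label{tau}
\tau_n(A)\leq\rho\sum_b|Z_b^n\cap A|^\alpha\,.
\end{equation}
Let $A$ be a ball, or the exterior of finitely many disjoint balls. For almost every choice of the radii, the definition of $\rho$ applied to the cluster $(Z_b^n\cap A)_b$ gives
\begin{equation}\label{local}
(\sigma_n-\tau_n)(A)\geq-\Ha(Z^n\cap\partial A)\,.
\end{equation}
Since $|Z^n|\to0$, along a subsequence the right-hand side tends to zero for almost every choice of the radii.

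Apply concentration compactness to the first $k$ chambers. We can assume that the translates of $\sigma_n$ and $\tau_n$ by $-x_n^l$ converge weakly* to measures $\sigma^l$ and $\tau^l$. We claim that
\begin{equation}\label{claimeucl}
\sigma^l-\tau^l\geq P(\F^l;\,\cdot\,)\,.
\end{equation}
This is enough. Indeed, we use~\eqref{claimeucl} in large balls around finitely many of the points $x^l_n$, and~\eqref{local} outside these balls. We obtain $\liminf(P(\E^n)-\rho\Lambda)\geq\sum_lP(\F^l)$, and we conclude by~\eqref{conc}.

By~\eqref{local}, $\sigma^l-\tau^l$ is non-negative on almost every ball with any given center, hence it is a non-negative measure. So, if~\eqref{claimeucl} fails, there is a point $x$ at which the blow-up of $\F^l$ consists of two half-spaces, and
\[
\lim_{s\to0}\frac{(\sigma^l-\tau^l)(B(x,s))}{\omega_{N-1}s^{N-1}}<\vartheta<1
\]
for some $\vartheta$, where $\omega_{N-1}$ is the volume of the unit ball of $\R^{N-1}$. We call \emph{main regions} the two regions which meet at $x$; one of them may be the exterior. By the coarea formula we can choose a small ball $A=B(x,s)$, and then a large $n$, so that after the translation
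\begin{equation}\label{patch}
(\sigma_n-\tau_n)(A)+\Ha(\Gamma)\leq\vartheta\,\omega_{N-1}s^{N-1}\,.
\end{equation}
Here $\Gamma$ is the part of $\partial A$ on which $\E^n$ differs from the partition into the two half-spaces.

Let $\eta>0$, and let $\G$ be a polyhedral cluster with $\sum_a|G_a|^\alpha=1$ and $\rho\leq P(\G)\leq\rho+\eta$. Cover at least half of the area of its faces by finitely many small disjoint balls, each centered on a face and meeting no other face. In each ball, replace $\G$ by a rotated and rescaled copy of the partition induced by $\E^n$ on $A$. The two main regions are joined to the regions of $\G$ on the two sides of the face, and every other region of the copy becomes a new chamber.

The volumes of the old chambers change as little as we wish if the balls are small. Hence, by~\eqref{tau} and~\eqref{patch}, the new cluster $\G'$ satisfies
\[
P(\G')-\rho\sum_a|G_a'|^\alpha\leq2\eta-(1-\vartheta)\,\frac\rho2\,.
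\]
For small $\eta$ this is negative, which contradicts the definition of $\rho$.
\end{proof}

\section{Proof of Theorems~\ref{mainA}, \ref{mainB} and~\ref{mainC}\label{secproof}}

We start with the analogue, for several norms, of the double-universe of~\cite{CP}.

\begin{defin}
Let $h_1,\dots,h_m$ be norms, with $m\geq2$, and let $v\in[0,\infty)^k$. A \emph{distribution} of $v$ is a family $y^1,\dots,y^m\in[0,\infty)^k$ with sum $v$, and its \emph{cost} is $\sum_j\J_{h_j}(y^j)$. We call $\I(v)$ the least cost, and \emph{optimal} the distributions attaining it. We say that $v$ \emph{needs} $h_j$ if $y^j\neq0$ for every optimal distribution.
\end{defin}

The function $\I$ is continuous and subadditive. A vector $v$ needs $h_j$ exactly when removing $h_j$ from the list strictly increases $\I(v)$. This property is therefore stable under small changes of $v$ and of the norms, and under appending small entries to $v$.

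\begin{prop}\label{transfer}
Suppose that some $v\in[0,\infty)^{k_0}$ needs each of the norms $h_1,\dots,h_m$ on $\R^N$. Then every compact $N$-dimensional manifold $M$, with any smooth positive measure $\mu$, has a smooth reversible Finsler structure for which $\cc(M,k)\geq m$ for all $k\geq k_0$.
\end{prop}
\begin{proof}
By stability we can assume that the norms are regular. Take a Riemannian metric with volume measure $\mu$, and disjoint coordinate balls around points $p_1,\dots,p_m$. On each ball, identify the cotangent spaces with $\R^N$ through an orthonormal frame. Let $0\leq\psi_j\leq1$ be smooth and compactly supported in the $j$-th ball, with $\psi_j(p_j)=1$. We define $F$ through its dual
\begin{equation}\label{structure}
F^*(p,\xi)=\sum_j\psi_j(p)h_j(\xi)+\Big(1-\sum_j\psi_j(p)\Big)L|\xi|\,,\qquad L=\max_j\max_{|\nu|=1}h_j(\nu)\,.
\end{equation}
This is a smooth reversible Finsler structure. The infinitesimal norm at $p_j$ is $h_j$, and at any point the infinitesimal norm is greater than or equal to one of the $h_j$.

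Given $k\geq k_0$, we can assume by stability that $v\in(0,\infty)^k$. If $\cc(M,k)<m$, there are minimal clusters $\E^n$ with at most $m-1$ components and with volumes $\eps_nw^n$, where $\eps_n\to0$ and $w^n\to v$. Placing rescaled, almost optimal bounded clusters near the points $p_j$, we get
\[
\limsup\eps_n^{-\alpha}P_M(\E^n)\leq\I(v)\,.
\]
By the diameter bound of Theorem~\ref{thmknown}, a subsequence of the $\E^n$ concentrates at no more than $m-1$ distinct points $q_l$. We can assume that the volume of the part near $q_l$, divided by $\eps_n$, tends to a vector $u^l$. Then $\sum_lu^l=v$ and
\[
\liminf\eps_n^{-\alpha}P_M(\E^n)\geq\sum_l\J_{h_{q_l}}(u^l)\,.
\]
We bound each $h_{q_l}$ from below by one of the $h_j$ and use subadditivity. This gives a distribution of $v$ with cost at most $\I(v)$ which leaves one norm unused, a contradiction.
\end{proof}

The same two bounds show that the least perimeter of a cluster of volume $\eps w$ in $M$ is $(\I(w)+o(1))\eps^\alpha$. Since $\I(v)=\sum_j\I(y^j)$ for an optimal distribution, $\I$ is not strictly subadditive. Hence the closing argument of~\cite{CP} applies to all our examples: their isoperimetric profile is not asymptotic to that of any single norm.

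\subsection{The proof of Theorem~\ref{mainA}}

\proofof{Theorem~\ref{mainA}}
By Proposition~\ref{transfer} it suffices to take $k=2m-1$ with $m\geq2$, and to find for all large $N$ a vector $v\in(0,\infty)^k$ which needs $m$ norms.

\step{I}{The choice of the volumes and of the norms.}
Let $\delta=10^{-3}$ and $s_j=\delta^{m+1-j}$ for $1\leq j\leq m$. We set
\[
v_1=1\,,\qquad v_{2j-2}=s_1v_{2j-3}\,,\qquad v_{2j-1}=s_jv_{2j-2}\qquad(2\leq j\leq m)\,.
\]
With the convention $v_{k+1}=0$, we have $|v|\leq2$ and
\begin{equation}\label{lacunary}
\sum_{b>a}v_b\leq2v_{a+1}\quad\text{for all }a\,,\qquad v_{a+1}\leq\delta s_jv_a\quad\text{for }a\leq2j-3\,.
\end{equation}
We define $g_1<g_2<\dots<g_m$ and $\kappa_1,\dots,\kappa_m$ by
\[
g_m=\frac1{20}\,,\qquad\kappa_j=\frac{g_js_j}{16}\,,\qquad g_{j-1}=\frac{\kappa_jv_{2j-2}}{12}\quad(3\leq j\leq m)\,,\qquad g_1=0\,.
\]
None of these numbers depends on $N$. Let $h_j$ be the multiple of $h^{\rm cyl}_{g_j}$ with $W(h_j)=1+\kappa_j/N$, and define the \emph{saving}
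\[
S_j(y)=N\Big(\sum_ay_a^\alpha-\J_{h_j}(y)\Big)\,.
\]
Since $u^\alpha\to u$ uniformly on $[0,1]$ as $N\to\infty$, Proposition~\ref{propcyl} gives, uniformly for volumes in $[0,1]$,
\begin{align}
S_j(y)&\leq-\kappa_jy_a+3g_j\sum_{b\neq a}y_b+o(1)&&\text{for every }a\,,\label{Sup}\\
S_j(y_1,y_2)&\geq\frac{g_j}2\,y_2-\kappa_j(y_1+y_2)-o(1)&&\text{if }y_1\geq y_2\,.\label{Slow}
\end{align}

\step{II}{The last norm of a list is used, but hardly at all by the larger chambers.}
Let $2\leq j\leq m$. Let $w$ satisfy $0\leq w_a\leq v_a$ for all $a$, and $w_a\geq v_a/2$ for $a\leq2j-1$. Let $y^1,\dots,y^j$ be an optimal distribution of $w$ among $h_1,\dots,h_j$. We claim that, for $N$ large depending only on $m$,
\begin{equation}\label{claimA}
y^j\neq0\qquad\text{and}\qquad\sum_{b\leq2j-3}y^j_b\leq v_{2j-1}\,.
\end{equation}
Write $y=y^j$, $x=v_{2j-2}$, and
\[
S=N\Big(\sum_aw_a^\alpha-\sum_{i\leq j}\J_{h_i}(y^i)\Big)\,.
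\]
As a competitor, we give the chambers $2j-2$ and $2j-1$ to the norm $h_j$, and all the others to $h_1$ as separate Wulff shapes. Since $W(h_1)=1$, \eqref{Slow} gives
\[
S\geq\frac{g_js_jx}4-2\kappa_jx-o(1)=2\kappa_jx-o(1)\,.
\]
To bound $S$ from above, we observe that dividing a chamber has a price. Indeed, since $w_a\leq1$,
\[
N\Big(\sum_i(y_a^i)^\alpha-w_a^\alpha\Big)=N\sum_iy_a^i\,w_a^{-1/N}\Big(\Big(\frac{w_a}{y_a^i}\Big)^{1/N}-1\Big)\geq y_a\log\frac{w_a}{y_a}\,,
\]
where terms with zero volume are read as $0$. Moreover, by~\eqref{Sup},
\[
\sum_{i<j}S_i(y^i)\leq6g_{j-1}+o(1)\leq\frac{\kappa_jx}2+o(1)\,.
\]
Combining the last three estimates with~\eqref{Sup} for $S_j(y)$, we find for large $N$ and for every index $a$
\begin{equation}\label{key}
\kappa_jx\leq-\kappa_jy_a+\sum_{b\neq a}y_b\Big(3g_j-\log\frac{w_b}{y_b}\Big)\,.
\end{equation}
If $y_b\leq w_b/2$, the corresponding term of the sum is at most $-y_b/2$. So there is an index with $y_b>w_b/2$, and in particular $y\neq0$. We take as $a$ the first such index. Then~\eqref{key} and~\eqref{lacunary} give
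\[
\kappa_jy_a+\frac12\sum_{b<a}y_b\leq6g_jv_{a+1}\,.
\]
If $a\leq2j-3$, the left-hand side is at least $\kappa_jv_a/4$ and the right-hand side is at most $96\,\delta\kappa_jv_a$, which is impossible. Hence $a\geq2j-2$, and $\sum_{b<a}y_b\leq12g_jv_{2j-1}\leq v_{2j-1}$. This proves~\eqref{claimA}.

\step{III}{Conclusion.}
Let $y^1,\dots,y^m$ be an optimal distribution of $v$. For every $j$, the vectors $y^1,\dots,y^j$ are an optimal distribution of their sum $w$ among $h_1,\dots,h_j$. If~\eqref{claimA} holds for all indices larger than $j$, then for $a\leq2j-1$
\[
w_a\geq v_a-\sum_{i>j}v_{2i-1}\geq\frac{v_a}2\,.
\]
So Step~II applies successively for $j=m,\,m-1,\dots,2$, and gives $y^j\neq0$. For $j=1$, the last inequality gives $y^1\neq0$. Thus $v$ needs all the norms.
\end{proof}

We now show that a better example would have to divide a chamber.

\begin{prop}\label{upper}
Let $M$ be a smooth, compact, reversible Finsler manifold and let $v\in(0,\infty)^k$. For small $\eps$, at most one component of a minimal cluster of volume $\eps v$ coincides with a chamber. Hence, if each chamber lies in a single component, there are at most $\lceil k/2\rceil$ components.
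\end{prop}
\begin{proof}
Let $p$ be a minimum point of $W(h_p)$, and let $W$ be the minimum. Take two tangent Wulff shapes of $h_p$ with volumes $v_a$ and $v_b$, push them a distance $s$ into each other, and give the overlap to the first. Since they are smooth and positively curved, this saves a perimeter of order $s^{(N-1)/2}$. The volume lost is of order $s^{(N+1)/2}$, and can be restored at a proportional cost by a deformation far from the contact. Thus $\J_{h_p}(v_a,v_b)<W(v_a^\alpha+v_b^\alpha)$.

Suppose that the chambers $a$ and $b$ are two components. By Theorem~\ref{thmknown} they have small diameter, so they cost at least $(W-o(1))(v_a^\alpha+v_b^\alpha)\eps^\alpha$. By the same theorem, at distance $o(1)$ from $p$ there is room for an almost optimal double bubble which avoids the other components. Replacing the two chambers by it lowers the perimeter, a contradiction.
\end{proof}

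\subsection{The proof of Theorem~\ref{mainB}}

\proofof{Theorem~\ref{mainB}}
With $c(t)$ as in Proposition~\ref{prophex}, choose successively $t_m,\dots,t_1\in(0,1]$ so that
\begin{equation}\label{choicet}
t_i<c(t_j)\qquad\text{whenever }i<j\,.
\end{equation}
Given numbers $W_j>0$, let $h_j$ be the multiple of $h^{\rm hex}_{t_j}$ with $W(h_j)=W_j$. We prove by induction on $0\leq i\leq m$ that there are numbers
\[
W_1\geq\dots\geq W_i\geq W_{i+1}=\dots=W_m
\]
and a vector $v$ which, with respect to the whole list $h_1,\dots,h_m$, needs $h_1,\dots,h_i$. The case $i=m$ and Proposition~\ref{transfer} give the theorem. For $i=0$ we take all $W_j=1$ and the empty vector. Suppose now that the claim holds for some $i<m$, and write $W$ for the common value of $W_{i+1},\dots,W_m$. If $i=0$, Step~I is to be skipped and all the terms involving $v$ or indices $j\leq i$ are absent.

\step{I}{Three reductions.}
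First, by stability we can lower $W$ slightly, so that $\eta=W_i-W>0$.

Second, we can assume that for some $\Lambda>0$
\begin{equation}\label{ekeland}
\I(w)\geq\I(v)-\Lambda|w-v|\qquad\text{for all }w\in[0,\infty)^k\,,
\end{equation}
where $k$ is the length of $v$. Indeed, as in Ekeland's principle~\cite{Ekeland}, a minimum point $v'$ of $w\mapsto\I(w)+\Lambda|w-v|$ has this property. Since $|v'-v|\leq\I(v)/\Lambda$, for large $\Lambda$ it still needs $h_1,\dots,h_i$.

Third, we can assume that
\begin{equation}\label{nostray}
\text{every optimal distribution of $v$ has $y^j=0$ for $j>i$.}
\end{equation}
To see this, choose an optimal distribution $(y^j)$ for which $v'=y^1+\dots+y^i$ has least total volume. Then $\I(v)=\I(v')+\I(v-v')$. If we add the vectors $y^j$, $j>i$, to any optimal distribution of $v'$, we get an optimal distribution of $v$. So $v'$ needs $h_1,\dots,h_i$, and it satisfies~\eqref{nostray} by minimality. It also satisfies~\eqref{ekeland}, because
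\[
\I(w)+\I(v-v')\geq\I(w+v-v')\geq\I(v)-\Lambda|w-v'|\,.
\]

\step{II}{The old norms are still needed after adding a fine foam.}
For $0<V<1$ and $q\in\N$, set $r=V^{1/N}/q$, and let $z$ have $q^N$ entries equal to $r^N$. By~\eqref{hexup},
\begin{equation}\label{compB}
\I(v,z)\leq\I(v)+\frac W2\Big(\frac Vr+(1+t_{i+1})V^\alpha\Big)\,.
\end{equation}
Let $(y^j,z^j)$ be any optimal distribution of $(v,z)$, and set $V_j=|z^j|$ and $u=\sum_{j>i}|y^j|$. Since $\sum_b(z_b^j)^\alpha\geq V_j/r$, Lemma~\ref{lemmasmall} gives, with $\omega$ independent of $V$ and $q$,
\begin{equation}\label{lowB}
\J_{h_j}(y^j,z^j)\geq\J_{h_j}(y^j)+\frac{W_jV_j}{2r}-\omega(V_j)\,.
\end{equation}
Adding over $j$ and comparing with~\eqref{compB}, we get
\[
\Big(\sum_j\J_{h_j}(y^j)-\I(v)\Big)+\frac\eta{2r}\sum_{j\leq i}V_j\leq WV^\alpha+m\,\omega(V)\,.
\]
Both terms on the left are non-negative. The second one gives $\sum_{j\leq i}V_j\leq Cr$. The first one shows, by compactness, that $(y^j)$ is close to an optimal distribution of $v$ when $V$ is small, uniformly in $q$. By the inductive assumption and~\eqref{nostray}, we can then fix $V$ so small that for every $q$
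\begin{equation}\label{fixV}
y^1,\dots,y^i\neq0\qquad\text{and}\qquad\Lambda u\leq\frac W4\,u^\alpha\,.
\end{equation}

\step{III}{The norm $h_{i+1}$ is needed for large $q$.}
Otherwise, there are optimal distributions with $(y^{i+1},z^{i+1})=0$ along a sequence $q\to\infty$. Then $r\to0$, so $\sum_{j>i+1}V_j\to V$. If $i+1=m$ this is already absurd. If not, let $\bar c=\min_{j>i+1}c(t_j)$. We use~\eqref{lowB} for $j\leq i$ and~\eqref{hexlow} for $j>i+1$. By~\eqref{ekeland} we have $\sum_{j\leq i}\J_{h_j}(y^j)\geq\I(v)-\Lambda u$, and so
\[
\I(v,z)\geq\I(v)-\Lambda u+\frac W4\,u^\alpha+\frac W2\Big(\frac Vr+(1+\bar c)V^\alpha\Big)-o(1)\,.
\]
In view of~\eqref{fixV} and~\eqref{choicet}, this contradicts~\eqref{compB}. Hence $(v,z)$ needs $h_1,\dots,h_{i+1}$ for large $q$, and the induction is complete.
\end{proof}

\subsection{The proof of Theorem~\ref{mainC}}

We do not know the constant $\rho$, nor how it reacts to a perturbation of the Euclidean norm. It is enough to know that single and double bubbles react differently, because then one of them reacts differently from $\rho$.

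\proofof{Theorem~\ref{mainC}}
Let $h_1$ be the Euclidean norm. By the double bubble theorem~\cite{Foisy,HMRR,Reichardt}, $\J_{h_1}(1,1)$ is attained by the standard double bubble. Its middle wall is a flat disk, which we take orthogonal to ${\rm e}_1$, and which carries a fraction $\beta>0$ of the perimeter. Let $0\leq\varphi\leq1$ be a smooth even function on the unit sphere with $\varphi({\rm e}_1)=1$ and with average $\bar\varphi<\beta$. For small $\delta>0$, the function $h(\nu)=|\nu|(1-\delta\varphi(\nu/|\nu|))$ is a regular norm. The first variation of the volume of $K_h$, and the use of the standard double bubble as a competitor, give
\[
\frac{\J_h(1,0)}{\J_{h_1}(1,0)}=1-\delta\bar\varphi+O(\delta^2)>1-\delta\beta\geq\frac{\J_h(1,1)}{\J_{h_1}(1,1)}\,.
\]
So there is $y\in\{(1,0),(1,1)\}$ for which $\J_h(y)/\J_{h_1}(y)\neq\rho(h)/\rho(h_1)$. Choose $\lambda$ strictly between these two ratios, and set $h_2=h/\lambda$. Since $1-\delta\leq\lambda\leq1$, the norm $h_2$ converges smoothly to $h_1$ as $\delta\to0$. Thus the structure~\eqref{structure}, built from the given metric with fixed frames and cut-off functions, converges smoothly to the Riemannian one. By the proof of Proposition~\ref{transfer}, it only remains to find a vector which needs both $h_1$ and $h_2$.

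Write $\rho_j=\rho(h_j)$ and $\bar\rho=\min\{\rho_1,\rho_2\}$, and let $\Lambda,\,\eta>0$. Take a vector $u\neq0$ with $\I(u)\leq(\bar\rho+\eta)\sum_bu_b^\alpha$. Let $z^n$ be the concatenation of $n$ copies of $u$, rescaled so that $\sum_b(z_b^n)^\alpha=\Lambda$. Then $|z^n|\to0$, and by subadditivity
\begin{equation}\label{compC}
\I(y,z^n)\leq\min\{\J_{h_1}(y),\J_{h_2}(y)\}+(\bar\rho+\eta)\Lambda\,.
\end{equation}
On the other hand, by Proposition~\ref{propeucl} and by erasing chambers,
\begin{equation}\label{lowC}
\J_{h_1}(y,z^n)\geq\J_{h_1}(y)+\rho_1\Lambda-o(1)\,,\qquad\J_{h_2}(y,z^n)\geq\max\{\J_{h_2}(y),\,\rho_2\Lambda\}\,.
\end{equation}
By the choice of $\lambda$ there are two possibilities.

\case{I}{If $\J_{h_2}(y)<\J_{h_1}(y)$ and $\rho_2>\rho_1$.}
We choose $\Lambda$ so large that $(\rho_2-\rho_1)\Lambda>\J_{h_2}(y)$.

\case{II}{If $\J_{h_2}(y)>\J_{h_1}(y)$ and $\rho_2<\rho_1$.}
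We choose $\Lambda$ so small that $\rho_2\Lambda<\J_{h_2}(y)-\J_{h_1}(y)$.

\smallskip
In either case, for $\eta$ small and then $n$ large, both lower bounds in~\eqref{lowC} are strictly larger than the right-hand side of~\eqref{compC}. Therefore $(y,z^n)$ needs both norms.
\end{proof}

\end{document}
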